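# A short proof of the classification of strict rime R-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogievetsky and Popov classified the strict rime solutions of the Yang–Baxter equation. They showed that in finite dimension each one is equivalent to the Cremmer–Gervais R-matrix or to a quantization of the boundary r-matrix of Gerstenhaber and Giaquinto. Their classification starts from the list of component equations. We replace that list by one observation: moving a basis vector past the others defines a linear map whose tensor square commutes with the R-matrix. The parameters of the solution can then be read off from its entries, in the unitary and non-unitary cases at once. The proof is self-contained and works over any field.

## 1. The theorem

Let $W$ be a vector space over a field $K$, with basis $(e_i)_{i\in I}$, where $|I|\ge2$. We write tensor products of vectors by juxtaposition and denote the flip by $P$. We encode a matrix $R=(R^{ij}_{kl})$ by its rows, that is, by the operator
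$$T(e_ie_j)=\sum_{k,l}R^{ij}_{kl}\,e_ke_l .$$
The Yang–Baxter equation for $R$ is equivalent to
$$T_1T_2T_1=T_2T_1T_2,\qquad T_1=T\otimes1,\quad T_2=1\otimes T. \tag{1}$$

Following [OP], we call $R$ *rime* if $T(e_ie_i)=\alpha_ie_ie_i$ and, for $i\ne j$,
$$T(e_ie_j)=\alpha_{ij}\,e_je_i+\beta_{ij}\,e_ie_j+\gamma_{ij}\,e_ie_i+\gamma'_{ij}\,e_je_j .$$
It is *strict* if $\alpha_{ij}\gamma_{ij}\ne0$ for all $i\neq j$.

Given distinct scalars $z_i$ and a polynomial $\lambda(t)=\beta t+\kappa$, let $R(z,\lambda)$ be the rime matrix with $\alpha_i=1$ and
$$T(e_ie_j)=e_je_i+(\beta_{ij}e_i+\beta_{ji}e_j)(e_j-e_i),\qquad \beta_{ij}=\frac{\lambda(z_i)}{z_i-z_j}. \tag{2}$$
Thus $\alpha_{ij}=1-\beta_{ji}$, $\gamma_{ij}=-\beta_{ij}$, $\gamma'_{ij}=\beta_{ji}$ and $\beta_{ij}+\beta_{ji}=\beta$. This matrix is strict exactly when no $\beta_{ij}$ equals $0$ or $1$. The two families of [OP] are $R(\phi,\beta t)$ and $R(\mu,1)$.

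Now let $I=\{1,\dots,n\}$, and write $\sum_{s:i\to j}$ for $\sum_{i\le s<j}-\sum_{j\le s<i}$. The *Cremmer–Gervais matrix* $R_{CG}$ [CG], normalized as in [OP] with $p=1$ and $q^{-2}=1-\beta$, has rows
$$e_ie_j\longmapsto e_je_i+\beta\sum_{s:i\to j}e_se_{i+j-s}. \tag{3}$$
Let $E_{ij}$ be the matrix units and put $A\wedge B=A\otimes B-B\otimes A$. The *boundary r-matrix* [GG], in its $\mathfrak{gl}_n$ and $\mathfrak{sl}_n$ forms, is
$$b=\sum_{i\le s<j}E_{i,s+1}\wedge E_{j,i+j-s},\qquad b_{CG}=b+1\wedge\sum_{i<n}\Bigl(1-\frac in\Bigr)E_{i,i+1}.$$
The first sum runs over $i$, $s$ and $j$. Statements involving $1/n$ assume that $n\neq0$ in $K$.

Finally, let $X(z)$ be the $n\times n$ matrix whose $(k,j)$ entry is the elementary symmetric polynomial of degree $j-1$ in the variables $z_s$, $s\ne k$.

**Theorem** (Ogievetsky–Popov).

**(a)** *Up to a scalar factor and a rescaling of the basis, every invertible strict rime solution of (1) is one of the following:*

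- *$R(\phi,\beta t)$, with $\beta\ne0$ and the $\phi_i$ distinct and nonzero;*
- *$R(\mu,1)$, with the $\mu_i$ distinct.*

*The solution determines $\beta$. It determines $\phi$ up to a common factor, or $\mu$ up to a common shift.*

**(b)** *Every $R=R(z,\lambda)$, strict or not, solves (1) and satisfies $R^2=\beta R+1-\beta$. It is invertible exactly when $\beta\ne1$, and unitary ($R^2=1$) exactly when $\beta=0$. In dimension $n$ its characteristic polynomial is $(t-1)^{n(n+1)/2}(t-\beta+1)^{n(n-1)/2}$, and it is diagonalizable exactly when $\beta\ne2$.*

**(c)** *For any distinct $\phi_1,\dots,\phi_n$, the matrix $X=X(\phi)$ is invertible and*
$$R(\phi,\beta t)=(X\otimes X)\,R_{CG}\,(X\otimes X)^{-1}.$$

**(d)** *For any distinct $\mu_1,\dots,\mu_n$, any constant $h$, and $X=X(\mu)$,*
$$P\,R(\mu,h)=(X\otimes X)(1+hb)(X\otimes X)^{-1}.$$
*Thus the unitary solution is equivalent to the quantization $1+hb$ of $b$, at $h=1$. Moreover, put $Z_{ij}=E_{ji}-E_{jj}$ and $\tilde Z_{ij}=Z_{ij}+\frac1n 1$. Conjugation by $X\otimes X$ takes $b$ and $b_{CG}$, respectively, to*
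$$r=\sum_{i<j}\frac{Z_{ij}\wedge Z_{ji}}{\mu_i-\mu_j}\qquad\text{and}\qquad \tilde r=\sum_{i<j}\frac{\tilde Z_{ij}\wedge\tilde Z_{ji}}{\mu_i-\mu_j}.$$

In (a) and (b), the set $I$ may be infinite. The theorem is the main result of [OP]: it collects the strict classification (Propositions 1–3, Lemmas 1–2) and the equivalences (Propositions 4, 7, 8). We do not treat non-strict matrices outside the family (2), or the other topics of that paper.

### Previous proofs

The proof in [OP] starts by expanding (1) in components. Its Appendix A lists the result in seventeen displayed lines of cubic equations, to be supplemented by their images under an involution. Six of these lines and their images give necessary conditions, and the reader is asked to check that the others follow. Three cocycle arguments then solve the conditions: one normalizes the $\gamma_{ij}$, one finds $\phi$, and one finds $\mu$. Parts (c) and (d) are proved through three identities for symmetric functions. The note [OP2] restates the results without proofs. I know of no other proof of (a).

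For (b)–(d), the ingredients of a shorter route are known. The operator $\mathcal T$ of §3 is a Demazure–Lusztig operator [L] or its degenerate form. The realization of the Cremmer–Gervais and boundary matrices by such operators appears in Endelman and Hodges [EH], following Shibukawa and Ueno [SU]. Section 5 of [OP] remarks that the rime basis consists of Lagrange polynomials. This model produces solutions, but it does not show that every strict solution arises from it.

### What is new

The new contribution is the proof of (a) in §2.

- The cubic system is never formed. We use (1) only on tensors $e_ke_ie_j$ with $i,j\ne k$, mostly through one intertwining lemma.
- An eigenvector argument shows that $T$ is scalar on symmetric tensors. This eliminates all the $\alpha$'s and $\gamma'$'s at once.
- The formula $z_i=-1/\beta_{oi}$, for a fixed index $o$, replaces the three cocycle arguments and the division into cases.

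Sections 3 and 4 prove (b)–(d) in full, using the known polynomial model. The $\mathfrak{sl}_n$ statement follows by taking traceless parts, so none of the three symmetric-function identities is needed. No cited result is used in the proofs.

## 2. Classification: proof of (a)

Let $T$ be an invertible strict rime solution. Fix $k\in I$ and let $H$ be the span of the $e_i$ with $i\ne k$. The rime condition gives $T(H\otimes H)\subset H\otimes H$. For $i\neq k$, sort the terms of $T(e_ke_i)$ by their last letter:
$$T(e_ke_i)=u_ie_k+v_ie_i,\qquad u_i=\alpha_{ki}e_i+\gamma_{ki}e_k,\qquad v_i=\beta_{ki}e_k+\gamma'_{ki}e_i .$$
Define $U:H\to W$ by $Ue_i=u_i$.

**Lemma.** *For all $w\in H\otimes H$, we have $T(U\otimes U)w=(U\otimes U)Tw$.*

*Proof.* For $i,j\ne k$ we have $T_1(e_ke_ie_j)=u_ie_ke_j+v_ie_ie_j$. Apply $T_2$. The second summand produces no term ending in $e_k$, and the first produces $u_iu_je_k$. So the part of $T_2T_1(e_kw)$ ending in $e_k$ is $((U\otimes U)w)\,e_k$. By (1),
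$$T_1\,T_2T_1(e_kw)=T_2T_1(e_k\,Tw).$$
Compare the parts ending in $e_k$. ∎

The lemma is a component of the RTT relation of [FRT], which the rime condition reduces to one term on each side.

### Step 1. $T$ is scalar on symmetric tensors

Taking $w=e_ie_i$ in the lemma gives $T(u_iu_i)=\alpha_iu_iu_i$. By strictness, both coefficients of $u_i$ are nonzero. Hence $e_ie_i$, $u_iu_i$, $e_ke_k$ form a basis of the space $S_{ik}$ of symmetric 2-tensors in $e_i,e_k$. They are eigenvectors of $T$, so the trace of $T$ on $S_{ik}$ is $2\alpha_i+\alpha_k$. Exchanging the roles of $i$ and $k$ shows that it is also $2\alpha_k+\alpha_i$. Thus $\alpha_i=\alpha_k$.

It follows that $T$ acts on all symmetric tensors by one scalar, which is nonzero because $T$ is invertible. Divide $T$ by this scalar. Now $T$ fixes $e_ie_j+e_je_i$, which means
$$\alpha_{ij}=1-\beta_{ji},\qquad \gamma'_{ij}=-\gamma_{ji}. \tag{4}$$
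So $D=T-P$ kills each $e_ie_i$, and for $i\ne j$,
$$D(e_ie_j)=\beta_{ij}e_ie_j-\beta_{ji}e_je_i+\gamma_{ij}e_ie_i-\gamma_{ji}e_je_j .$$

### Step 2. Two indices

Since $T_2$ fixes $e_ke_ie_i$, equation (1) shows that $T_1$ fixes
$$T_2T_1(e_ke_ie_i)=u_iu_i\,e_k+(u_iv_i+v_ie_i)\,e_i .$$
So $T$ fixes $u_iv_i+v_ie_i$.

On the four-dimensional space of 2-tensors in $e_i,e_k$, the operator $T$ is not the identity, because $\gamma_{ki}\ne0$. Its fixed space there is therefore exactly $S_{ik}$. Hence the coefficients of $e_ie_k$ and $e_ke_i$ in $u_iv_i+v_ie_i$ agree: $\alpha_{ki}\beta_{ki}=\gamma_{ki}\gamma'_{ki}+\beta_{ki}$. By (4), this says
$$\beta_{ik}\beta_{ki}=\gamma_{ik}\gamma_{ki}. \tag{5}$$
In particular, every $\beta_{ik}$ with $i\neq k$ is nonzero.

### Step 3. Three indices

Let $i,j,k$ be distinct. Since $P$ commutes with $U\otimes U$, the lemma also holds with $D$ in place of $T$. For $w=e_ie_j$ it reads
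$$\alpha_{ki}\alpha_{kj}D(e_ie_j)+\alpha_{ki}\gamma_{kj}D(e_ie_k)+\gamma_{ki}\alpha_{kj}D(e_ke_j)
=\beta_{ij}u_iu_j-\beta_{ji}u_ju_i+\gamma_{ij}u_iu_i-\gamma_{ji}u_ju_j .$$
Take the coefficients of $e_ie_k$ and of $e_ke_i$, and cancel $\alpha_{ki}\neq0$. The two results are
$$\gamma_{ki}\gamma_{ij}=(\beta_{ik}-\beta_{ij})\gamma_{kj},\qquad \gamma_{ki}\gamma_{ij}=(\beta_{ji}-\beta_{ki})\gamma_{kj}. \tag{6}$$
Since $\gamma_{kj}\neq0$, they give $\beta_{ij}+\beta_{ji}=\beta_{ik}+\beta_{ki}$. The indices were arbitrary, so $\beta_{ij}+\beta_{ji}$ is a constant $\beta$. (If $|I|=2$, this is simply the definition of $\beta$.)

### Step 4. Reading off the parameters

Fix $o\in I$. For $i\ne o$, replacing $e_i$ by $d_ie_i$ multiplies $\gamma_{oi}$ by $d_i$ and changes none of the $\alpha$'s or $\beta$'s. So we may assume $\gamma_{oi}=-\beta_{oi}$. Then $\gamma_{io}=-\beta_{io}$ by (5). Put
$$z_o=0,\qquad z_i=-1/\beta_{oi}\quad(i\ne o),\qquad \lambda(t)=\beta t+1 .$$
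We claim that for all $i\ne j$,
$$\gamma_{ij}=-\beta_{ij},\qquad (z_i-z_j)\beta_{ij}=\lambda(z_i). \tag{7}$$

If $i=o$ or $j=o$, this follows from the definitions and the relation $\beta_{ij}+\beta_{ji}=\beta$. In particular $\lambda(z_i)=z_i\beta_{io}\ne0$ for $i\ne o$, while $\lambda(z_o)=1$.

Otherwise, use the first equation of (6) with $(k,i,j)$ replaced by $(i,o,j)$ and by $(o,i,j)$:
$$\beta_{io}\beta_{oj}=(\beta_{oi}-\beta_{oj})\gamma_{ij},\qquad \beta_{oi}\gamma_{ij}=(\beta_{io}-\beta_{ij})\beta_{oj}.$$
Adding these gives $\beta_{oj}(\gamma_{ij}+\beta_{ij})=0$, so $\gamma_{ij}=-\beta_{ij}$. Multiplying the first by $z_iz_j$ gives $-\lambda(z_i)=(z_i-z_j)\gamma_{ij}$. This proves (7).

Since $\lambda(z_i)\ne0$, equation (7) forces the $z_i$ to be distinct. By (4) and (7), $R=R(z,\lambda)$. If $\beta=0$, take $\mu_i=z_i$. If $\beta\ne0$, take $\phi_i=\lambda(z_i)$, which gives $\beta_{ij}=\beta\phi_i/(\phi_i-\phi_j)$.

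For uniqueness, the condition $\alpha_i=1$ fixes the scalar factor, and rescaling the basis preserves the $\beta_{ij}$. These determine $\beta$, together with $\phi_i/\phi_j=-\beta_{ij}/\beta_{ji}$ in the first family and $\mu_i-\mu_j=1/\beta_{ij}$ in the second. This proves (a). ∎

## 3. One operator in two bases: proof of (c) and (d)

Let $z_1,\dots,z_n$ be distinct and let $\lambda(t)=\beta t+\kappa$. Take $W$ to be the space of polynomials of degree less than $n$, and identify $f\otimes g$ with $f(x)g(y)$. Put
$$\partial=\frac{1}{x-y}(1-P),\qquad \mathcal T=P+\lambda(x)\,\partial .$$
We compute $\mathcal T$ in the two bases
$$l_i=\prod_{s\ne i}(t-z_s),\qquad m_i=(-1)^{i-1}t^{n-i}.$$
The $l_i$ form a basis because $l_i(z_j)\neq0$ exactly when $i=j$. Expanding the product gives $l_k=\sum_jX_{kj}m_j$, where $X=X(z)$. So $X$ is invertible, and evaluation at $z_i$ gives $(X^{-1})_{ji}=m_j(z_i)/l_i(z_i)$.

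**The basis $l_i$.** Clearly $\mathcal T$ fixes $l_i\otimes l_i$. For $i\ne j$, write $l_i=(t-z_j)g$ and $l_j=(t-z_i)g$. The symmetric factor $g(x)g(y)$ commutes with $\partial$, and $\partial\bigl((x-z_j)(y-z_i)\bigr)=z_j-z_i$. Hence
$$\partial(l_i\otimes l_j)=(z_j-z_i)\,g\otimes g=g\otimes(l_j-l_i).$$
Linear interpolation at $z_i,z_j$ gives $\lambda(t)=\beta_{ij}(t-z_j)+\beta_{ji}(t-z_i)$, with $\beta_{ij}$ as in (2). So $\lambda g=\beta_{ij}l_i+\beta_{ji}l_j$, and
$$\mathcal T(l_i\otimes l_j)=l_j\otimes l_i+(\beta_{ij}l_i+\beta_{ji}l_j)\otimes(l_j-l_i).$$
These are the rows of $R(z,\lambda)$.

**The basis $m_i$.** Summing a finite geometric series gives
$$\partial(m_i\otimes m_j)=-\sum_{s:i\to j}m_{s+1}\otimes m_{i+j-s}.$$
Since $t\,m_{s+1}=-m_s$, we obtain
$$\mathcal T(m_i\otimes m_j)=m_j\otimes m_i+\sum_{s:i\to j}(\beta m_s-\kappa m_{s+1})\otimes m_{i+j-s}. \tag{8}$$
Row $(i,j)$ of $b$ is $\sum_{s:i\to j}e_{s+1}e_{i+j-s}$. (For $i>j$, reindex by $s\mapsto i+j-1-s$.) Exchanging $i$ and $j$ changes its sign, so $Pb=-b$. Comparing with (3), we see that (8) gives the rows of $R_{CG}+\kappa Pb$.

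The two computations together prove
$$R(z,\beta t+\kappa)=(X\otimes X)\,(R_{CG}+\kappa Pb)\,(X\otimes X)^{-1}.$$
Setting $\kappa=0$ gives (c). Setting $\beta=0$, so that $R_{CG}=P$, and $\kappa=h$ gives the first formula of (d).

**The classical matrices.** By (2), row $(j,i)$ of $PR(\mu,1)-1$ is $(e_i-e_j)(e_j-e_i)/(\mu_i-\mu_j)$ for $i\neq j$, and zero for $i=j$. These are the rows of $r$. So conjugation by $X\otimes X$ takes $b$ to $r$.

The projection $\pi(A)=A-\frac1n(\operatorname{tr}A)1$ commutes with conjugation. We have $\pi(Z_{ij})=\tilde Z_{ij}$, so $(\pi\otimes\pi)r=\tilde r$. The only terms of $b$ containing a diagonal matrix unit are $E_{i,i+1}\wedge E_{jj}$ with $j>i$. There are $n-i$ of them for each $i$, so $(\pi\otimes\pi)b=b_{CG}$. Hence the same conjugation takes $b_{CG}$ to $\tilde r$. ∎

## 4. The Yang–Baxter and Hecke relations: proof of (b)

For a rime matrix, equation (1) applied to $e_ie_je_k$ involves only the indices $i,j,k$. So in proving (1) we may assume that $I$ is finite. By §3, it is then enough to prove (1) for $\mathcal T$ acting on rational functions of $x_1,x_2,x_3$. This is a standard computation (compare [EH, §1.1] and [Z, §2]), which we include for completeness.

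Put $a_{ij}=\lambda(x_i)/(x_i-x_j)$ and $c_{ij}=1-a_{ij}$. Then $\mathcal T_1=a_{12}+c_{12}P_1$ and $\mathcal T_2=a_{23}+c_{23}P_2$. Expand both triple products and move the permutations to the right. The non-identity permutations have the following coefficients.

| Permutation | In $\mathcal T_1\mathcal T_2\mathcal T_1$ | In $\mathcal T_2\mathcal T_1\mathcal T_2$ |
|---|---|---|
| $P_1P_2P_1=P_2P_1P_2$ | $c_{12}c_{13}c_{23}$ | the same |
| $P_1P_2$ | $c_{12}c_{13}a_{23}$ | the same |
| $P_2P_1$ | $a_{12}c_{13}c_{23}$ | the same |
| $P_1$ | $c_{12}(a_{12}a_{23}+a_{13}a_{21})$ | $c_{12}a_{13}a_{23}$ |
| $P_2$ | $c_{23}a_{12}a_{13}$ | $c_{23}(a_{12}a_{23}+a_{13}a_{32})$ |

The entries for $P_1$ agree because
$$a_{13}(a_{23}-a_{21})=\frac{\lambda(x_1)\lambda(x_2)}{x_1-x_3}\Bigl(\frac1{x_2-x_3}+\frac1{x_1-x_2}\Bigr)=a_{12}a_{23}.$$
The entries for $P_2$ then agree because $a_{ij}+a_{ji}=\beta$ gives $a_{12}-a_{32}=a_{23}-a_{21}$. So the two products differ by multiplication by a function. Both fix the constant $1$, so that function is zero. This proves (1).

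Finally, the operator (2) is the identity on the space $S$ of symmetric tensors. Modulo $S$ we have $e_ie_i\equiv0$ and $e_je_i\equiv-e_ie_j$, so $T(e_ie_j)\equiv(\beta-1)e_ie_j$. This gives $(T-1)(T-\beta+1)=0$, the characteristic polynomial, and the criterion for invertibility.

Also $T\ne1$, since $T=1$ would require both $\beta_{ij}=1$ and $\gamma_{ij}=-\beta_{ij}=0$. Hence $T$ is diagonalizable exactly when $\beta\ne2$, and $T^2-1=\beta(T-1)$ vanishes exactly when $\beta=0$. This completes the proof of the theorem. ∎

**Remark.** The polynomial model explains the lemma. With $e_i=l_i$, the space $H$ consists of the polynomials vanishing at $z_k$, and
$$Ul_i=l_i-(\beta_{ik}l_i+\beta_{ki}l_k)=\Bigl(1-\frac{\lambda(t)}{t-z_k}\Bigr)l_i .$$
So $U\otimes U$ is multiplication by a symmetric function of $x$ and $y$, which commutes with $\mathcal T$. The lemma recovers this multiplication operator from the Yang–Baxter equation before the model is known to exist.
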